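\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\Word}{{\normalfont\textsc{Word}}}
\newcommand{\Dep}{\mathrm{Dep}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\TC}{\mathsf{TC}}

\title{Counting Orbits in Symmetric Formulas\\ for Products of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The word problem $\Word_{G,k}$ asks whether a product of $k$ elements of a permutation group $G$ fixes the point $1$. He and Rossman showed that if $G$ is simple and acts with minimum degree $n$, then $G^{k-1}$-invariant majority formulas for this problem need size $n^{\log_2 k}$, and size $n^{d(k^{1/d}-1)}$ in depth $d$.

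We give a short proof of their theorem. It follows a single quantity down the formula, defined by counting the orbits of a normal subgroup of $G^{k-1}$ on partial inputs, and the same quantity serves for abelian and nonabelian $G$. The proof gives the second bound even in depth $d+1$. It also extends to cyclic groups of prime power order, which answers a question of He and Rossman.
\end{abstract}

\section{Introduction}

\subsection{$P$-invariant complexity}

A {\em $\TC$ formula} is an unordered rooted tree with literals or constants at the leaves and majority gates of unbounded fan-in at the other nodes. Its {\em size} counts the leaves that carry literals, and its {\em depth} is the largest number of gates on a branch. Since constants are free, these formulas simulate $\AC$ formulas, whose gates are \textsc{and} and \textsc{or}, at no cost in size or depth.

A group $P$ that permutes the variables also permutes the formulas, by relabeling leaves. A formula is {\em $P$-invariant} if each such relabeling returns the same formula, where isomorphic labeled trees count as equal. Let $\mathcal L^P_{\TC}(f)$ be the least size of a $P$-invariant $\TC$ formula that agrees with a partial function $f$ on its domain. Define $\mathcal L^P_{\TC_d}(f)$ likewise for formulas of depth at most $d$.

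\subsection{The word problem over a finite permutation group}

Let $G \le S_m$. An input $x = (x_1,\dots,x_k) \in G^k$ is presented as $k$ permutation matrices: the Boolean variable $M_{i,a,b}$ is true when $x_i(b) = a$. The function $\Word_{G,k} : G^k \to \{0,1\}$ takes the value $1$ when $x_1 \cdots x_k$ fixes the point $1$.

An element $g = (g_1,\dots,g_{k-1})$ of $G^{k-1}$ acts on inputs and on variables by
\begin{equation}\label{eq:action}
  (gx)_i = g_{i-1}\,x_i\,g_i^{-1},
  \qquad
  gM_{i,a,b} = M_{i,\,g_{i-1}(a),\,g_i(b)},
\end{equation}
with the convention $g_0 = g_k = 1_G$. This action preserves $x_1 \cdots x_k$. When $k^{1/d}$ is an integer, divide and conquer gives $G^{k-1}$-invariant $\AC$ formulas for $\Word_{G,k}$ of depth $d+1$ and size $km^{d(k^{1/d}-1)}$ \cite{HR}.

\subsection{Our results}

Our purpose is a simpler proof of the main theorem of He and Rossman \cite{HR}.

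\begin{theorem}\label{thm:main}
Let $G \le S_n$ be a finite simple group with no faithful action on fewer than $n$ points. For all $k,d \ge 1$,
\[
  \mathcal L^{G^{k-1}}_{\TC}(\Word_{G,k}) \ge n^{\log_2 k},
  \qquad
  \mathcal L^{G^{k-1}}_{\TC_{d+1}}(\Word_{G,k}) \ge n^{d(k^{1/d}-1)}.
\]
\end{theorem}

The second bound appears in \cite{HR} with $\TC_d$ in place of $\TC_{d+1}$. The version above implies that one, and it is within a factor $k$ of the upper bound when $k^{1/d}$ is an integer.

A short additional argument covers cyclic groups of prime power order. For these groups He and Rossman prove a lower bound for $\AC$ formulas and ask whether it holds for $\TC$ formulas.

\begin{theorem}\label{thm:cyclic}
Let $q$ be a prime power and let $C_q \le S_q$ be generated by a $q$-cycle. For all $k,d \ge 1$,
\[
  \mathcal L^{C_q^{k-1}}_{\TC}(\Word_{C_q,k}) \ge q^{\log_2 k},
  \qquad
  \mathcal L^{C_q^{k-1}}_{\TC_{d+1}}(\Word_{C_q,k}) \ge q^{d(k^{1/d}-1)}.
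\]
\end{theorem}

An invariant formula for the word problem of a group is also one for each subgroup. Taking the subgroup $A_n \le S_n$ when $n \ge 5$, and $C_n \le S_n$ when $n \in \{2,3,4\}$, we obtain the following.

\begin{corollary}\label{cor:Sn}
The bounds of Theorem \ref{thm:main} hold for $G = S_n$, for every $n \ge 2$.
\end{corollary}

\subsection{The lower bound technique}

We walk down the formula from its root. Along the way we keep a normal subgroup $H$ of $G^{k-1}$ that fixes the current subformula, and a set $S \subseteq \{1,\dots,k\}$ of discarded coordinates. The subformula must always depend on some coordinate outside $S$.

Progress is measured by $\mu(H,S)$, the least number of coordinates whose addition to $S$ increases the number of $H$-orbits on $G^S$. This measure starts at $k$ and has to fall to $1$. At each gate we choose an $H$-orbit of children and replace $H$ by the kernel of its action on that orbit. If the kernel has index $|G|^s$, then the orbit contains at least $n^s$ children, while $\mu$ drops by a factor of at most $s+1$. Hence there are integers $s_j \ge 0$, one for each step, such that $\prod_j (s_j+1) \ge k$ and the formula has size at least $n^{\sum_j s_j}$. Both bounds follow.

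\subsection{Related work}

The proof in \cite{HR} enlarges $G^{k-1}$ to a group $Q$ and assigns to each subformula a pair of stabilizers in $Q$, one syntactic and one semantic. Formula size is bounded by a recursively defined function on such pairs. That function is then bounded using one witness for nonabelian groups and another for $C_p$. Each witness needs its own intersection lemma and shrinkage lemma, and these rest on Goursat's lemma and on linear algebra from Rossman's work on parity \cite{Ros}. In our proof, Lemmas \ref{lem:dependence} and \ref{lem:shrinkage} take the place of this apparatus. The following ideas are borrowed.
\begin{itemize}
\item
Descending through orbits of children, and trading a factor $n^s$ in size for a factor $s+1$ in a witness, is the strategy of \cite{Ros,HR}. Summing the children over an orbit is from \cite{HR}.
\item
Lemma \ref{lem:index} is a form of the bound on supports in \cite{HR}. We prove it directly, by the commutator argument familiar from Ribet's lemma on products of perfect groups \cite{Rib}.
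\item
Lemma \ref{lem:shrinkage} is a counting analogue of \cite[Lemma 3.5]{Ros}, whose proof is also greedy. Discarding coordinates until the rest behave well resembles the way density is restored in \cite{GLMWZ}.
\end{itemize}

Beyond textbook group theory we use one outside fact, as does \cite{HR}: a nonabelian simple group of minimum degree $n$ has order at least $n^2$. The general statement relies on the classification of finite simple groups. For $A_n$ it says only that $n!/2 \ge n^2$, so Corollary \ref{cor:Sn} does not need the classification, and neither does Theorem \ref{thm:cyclic}.

Recent lower bounds for symmetric algebraic formulas and bounded-depth circuits \cite{DPS,DDPS} use supports and homomorphism polynomials. They concern the action of $S_n \times S_n$ on a single matrix, and we do not use them.

\section{Preliminaries}

From now on $G \le S_m$ is a finite simple group, $n$ is the least degree of a faithful action of $G$, and $P = G^{k-1}$. Theorem \ref{thm:main} has $m = n$; we allow other $m$ for the sake of Theorem \ref{thm:cyclic}.

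If $G$ is abelian, then $G \cong C_p$ and $n = p$ for a prime $p$. If $G$ is nonabelian, we use the inequalities
\begin{equation}\label{eq:n}
  [G:A] \ge n \ \text{ for every proper subgroup } A < G,
  \qquad\qquad
  |G| \ge n^2.
\end{equation}
The first holds because $G$, being simple, acts faithfully on the cosets of $A$. The second follows from the first and a theorem of Lev \cite{Lev}: every finite group $G$ of composite order has a proper subgroup of order at least $\sqrt{|G|}$.

Write $[k] = \{1,\dots,k\}$. For $x \in G^k$ and $S \subseteq [k]$, let $x_S \in G^S$ be the restriction of $x$ to $S$. The action \eqref{eq:action} is coordinatewise, so $P$ acts on each $G^S$, and restriction commutes with these actions.

For a function $f$ on $G^k$, let $\Dep(f)$ be the set of $i \in [k]$ such that $f(x) \ne f(y)$ for some $x,y$ that differ only in coordinate $i$. Changing one coordinate at a time shows that $f(x)$ is determined by $x_{\Dep(f)}$.

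A formula $\Phi$ computes a function $\sem\Phi : G^k \to \{0,1\}$, and \eqref{eq:action} gives $\sem{g\Phi}(gx) = \sem\Phi(x)$ for all $g \in P$. The {\em children} of $\Phi$ are the subformulas directly below its root. They form a multiset, which is preserved by any $g$ that fixes $\Phi$. All we need to know about a gate is that its output is determined by the number of true children.

\section{The lower-bound witness}\label{sec:witness}

\begin{definition}
For $H \le P$ and $S \subseteq [k]$, let
\begin{align*}
  \nu_H(S) &= \log_{|G|}\big(\text{number of $H$-orbits on } G^S\big),\\
  \mu(H,S) &= \min\big\{\,|T \setminus S| \,:\, S \subseteq T \subseteq [k] \text{ and } \nu_H(T) > \nu_H(S)\,\big\}.
\end{align*}
Thus $\mu(H,S)$ is a positive integer, or $\infty$ if there is no such $T$.
\end{definition}

\subsection{Structural results}

We begin with the basic example. For $I \subseteq [k-1]$, let $P_I \le P$ be the product of the factors indexed by $I$. Divide $[k]$ into intervals, called the {\em blocks} of $I$, by cutting between $i$ and $i+1$ whenever $i \notin I$.

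\begin{lemma}\label{lem:blocks}
$\nu_{P_I}(S)$ is the number of blocks of $I$ contained in $S$. In particular, $\mu(P,\emptyset) = k$.
\end{lemma}

\begin{proof}
The group $P_I$ acts independently on the blocks. On a block $\{a,\dots,b\}$ it preserves the product $x_a \cdots x_b$. Choosing $g_i = x_a \cdots x_i$ for $a \le i < b$ sends $(x_a,\dots,x_b)$ to $(1_G,\dots,1_G,x_a \cdots x_b)$, so this product determines the orbit. A block contained in $S$ therefore contributes a factor $|G|$ to the number of orbits. Any other block contributes a factor $1$, since its coordinates outside $S$ can be filled in to make the product $1_G$. For $P$ itself the only block is $[k]$.
\end{proof}

\begin{lemma}\label{lem:index}
Suppose $G$ is nonabelian and $U \le G^s$ contains none of the $s$ factors. Then $[G^s : U] \ge n^s$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s = 0$ being trivial. Let $\pi$ be the projection to the first coordinate, and let $U_j = \{u \in U : u_j = 1_G\} \trianglelefteq U$.

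If $\pi(U) \ne G$, regard $U_1$ as a subgroup of $G^{s-1}$. By \eqref{eq:n} and induction,
\[
  [G^s : U] = [G : \pi(U)] \cdot [G^{s-1} : U_1] \ge n \cdot n^{s-1}.
\]
If $\pi(U_j)$ is trivial for some $j \ge 2$, regard $U_j$ as a subgroup of $G^{s-2}$. Since $|U| \le |G|\,|U_j|$, we get in the same way
\[
  [G^s : U] \ge |G| \cdot [G^{s-2} : U_j] \ge n^2 \cdot n^{s-2}.
\]
Otherwise, by simplicity, $\pi$ maps each of $U,U_2,\dots,U_s$ onto $G$. Whenever $A,B \trianglelefteq U$ both map onto $G$, so does $A \cap B$, because $\pi(A \cap B) \supseteq \pi([A,B]) = [G,G] = G$. Hence $U \cap U_2 \cap \dots \cap U_s$ maps onto $G$. This says that $U$ contains the first factor, contrary to assumption.
\end{proof}

The next lemma collects what we need about normal subgroups. After it, the proof of Theorem \ref{thm:main} makes no distinction between abelian and nonabelian $G$.

\begin{lemma}\label{lem:normal}
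Let $H \trianglelefteq P$.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item The function $\nu_H$ takes integer values.
\item If $H$ acts transitively on a set $O$ with kernel $N$, then $N \trianglelefteq P$, and there is an integer $s \ge 0$ with $[H:N] = |G|^s$ and $|O| \ge n^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $G \cong C_p$. Then $H$ acts on $G^S$ by translations, so its orbits are the cosets of a subgroup and their number is a power of $p$. Since $P$ is abelian, $N$ is normal in $P$ and equals the stabilizer in $H$ of each point of $O$. Thus $|O| = [H:N]$, which is a power of $p = n$.

Suppose $G$ is nonabelian. Every normal subgroup of a power of $G$ is a product of factors. Indeed, if it contains an element $u$ with $u_i \ne 1_G$, then it contains a nontrivial commutator of $u$ with an element of the $i$th factor. This commutator lies in that factor, so by simplicity the subgroup contains the whole factor. Hence $H = P_I$ for some $I$, and Lemma \ref{lem:blocks} gives (a). Likewise $N = P_J$ for some $J \subseteq I$. Put $s = |I \setminus J|$, so that $H/N \cong G^s$ acts faithfully and transitively on $O$. A point stabilizer in such an action contains no nontrivial normal subgroup, and so no factor. Its index $|O|$ is at least $n^s$ by Lemma \ref{lem:index}.
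\end{proof}

\subsection{The properties of $\mu$}

The first property says that an invariant function that depends on one coordinate outside $S$ must depend on many.

\begin{lemma}\label{lem:dependence}
If $f$ is an $H$-invariant function on $G^k$ and $\Dep(f) \not\subseteq S$, then $|\Dep(f) \setminus S| \ge \mu(H,S)$.
\end{lemma}

\begin{proof}
Let $T = S \cup \Dep(f)$, and choose $x,y$ with $x_S = y_S$ and $f(x) \ne f(y)$. Since $f$ is $H$-invariant and determined by the coordinates in $T$, the tuples $x_T$ and $y_T$ lie in different $H$-orbits. So restriction, which maps the orbits on $G^T$ onto the orbits on $G^S$, is not injective on orbits. Therefore $\nu_H(T) > \nu_H(S)$.
\end{proof}

The second says that passing to a subgroup of small index costs little, once we discard a few more coordinates.

\begin{lemma}\label{lem:shrinkage}
Let $N \le H$ be normal subgroups of $P$ with $[H:N] = |G|^s$ for an integer $s$, and suppose $t = \mu(H,S)$ is finite. Then there is a set $T$ with $S \subseteq T \subseteq [k]$ such that
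\[
  |T \setminus S| < t
  \qquad\text{and}\qquad
  \mu(N,T) \ge \frac{t}{s+1}.
\]
\end{lemma}

\begin{proof}
Suppose not. Then to any $T \supseteq S$ with $|T \setminus S| < t$ we can add fewer than $t/(s+1)$ coordinates so that $\nu_N$ increases. By Lemma \ref{lem:normal}(a) it increases by at least $1$. Start from $S$ and do this $s+1$ times, which is possible because the total number of coordinates added stays below $t$. We reach a set $T$ with $|T \setminus S| < t$ and $\nu_N(T) \ge \nu_N(S) + s + 1$.

Each $H$-orbit is a union of at most $[H:N]$ orbits of $N$, so $\nu_H \le \nu_N \le \nu_H + s$. Hence
\[
  \nu_H(T) \ge \nu_N(T) - s > \nu_N(S) \ge \nu_H(S),
\]
which contradicts $\mu(H,S) = t$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Call a triple $(\Phi,H,S)$ {\em live} if $H \trianglelefteq P$, the formula $\Phi$ is $H$-invariant, and $\Dep(\sem\Phi) \not\subseteq S$. For a live triple, $\size(\Phi) \ge 1$, and $\mu(H,S)$ is finite by Lemma \ref{lem:dependence}. Here is one step of the walk.

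\begin{lemma}\label{lem:step}
Let $(\Phi,H,S)$ be live with $\mu(H,S) \ge 2$. Then there are a live triple $(\Psi,N,T)$ and an integer $s \ge 0$ such that
\[
  \size(\Phi) \ge n^s \cdot \size(\Psi)
  \qquad\text{and}\qquad
  \mu(H,S) \le (s+1) \cdot \mu(N,T).
\]
Moreover, $\Psi$ is a child of $\Phi$ and is not a leaf, $N$ is the kernel of the action of $H$ on the $H$-orbit of $\Psi$, and $[H:N] = |G|^s$.
\end{lemma}

\begin{proof}
Let $t = \mu(H,S)$. By Lemma \ref{lem:dependence}, $\sem\Phi$ depends on at least two coordinates, so $\Phi$ is not a leaf. For each $H$-orbit $O$ of children of $\Phi$, consider the $H$-invariant integer-valued function
\[
  f_O = \sum_{\Psi \in O} \sem\Psi.
\]
The members of $O$ occur as children with equal multiplicity. So the values $f_O(x)$ together determine the number of children true at $x$, and hence determine $\sem\Phi(x)$. We can therefore fix an orbit $O$ with $\Dep(f_O) \not\subseteq S$. By Lemma \ref{lem:dependence},
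\begin{equation}\label{eq:many}
  |\Dep(f_O) \setminus S| \ge t \ge 2.
\end{equation}
An orbit of leaves reads at most one coordinate $x_i$, so the members of $O$ are not leaves.

Let $N$ be the kernel of the action of $H$ on $O$. Take $s$ from Lemma \ref{lem:normal}(b), and then $T$ from Lemma \ref{lem:shrinkage}, so that $t \le (s+1)\mu(N,T)$. Since $|T \setminus S| < t$, inequality \eqref{eq:many} shows that $f_O$ depends on a coordinate outside $T$. Then so does $\sem\Psi$ for some $\Psi \in O$, and $(\Psi,N,T)$ is live. Finally, $O$ consists of at least $n^s$ distinct children of $\Phi$, each of the same size as $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi$ be a $P$-invariant formula for $\Word_{G,k}$. An action of minimum degree has no point fixed by all of $G$, so $\Word_{G,k}$ is nonconstant and $(\Phi_0,H_0,S_0) = (\Phi,P,\emptyset)$ is live. Apply Lemma \ref{lem:step} for as long as $\mu \ge 2$, obtaining live triples $(\Phi_j,H_j,S_j)$ and integers $s_j \ge 0$ for $j = 1,2,\dots$. Each step moves to a child, so the walk stops after some number $e \ge 0$ of steps, with $\mu(H_e,S_e) = 1$. Let $\sigma = s_1 + \dots + s_e$. Since $\size(\Phi_e) \ge 1$, and $\mu(P,\emptyset) = k$ by Lemma \ref{lem:blocks},
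\[
  \size(\Phi) \ge n^{\sigma}
  \qquad\text{and}\qquad
  k \le \prod_{j=1}^e (s_j+1).
\]
For integers $s \ge 0$ we have $s+1 \le 2^s$. Hence $\sigma \ge \log_2 k$, which is the first bound.

Now suppose $\Phi$ has depth at most $d+1$. If $e \ge 1$, then the roots of $\Phi_0,\dots,\Phi_e$ are $e+1$ gates on one branch. So $e \le d$ in every case. Put $s_j = 0$ for $e < j \le d$. The inequality of arithmetic and geometric means gives
\[
  \sigma + d = \sum_{j=1}^d (s_j+1) \ge d\,k^{1/d},
\]
which is the second bound.
\end{proof}

\section{Proof of Theorem \ref{thm:cyclic}}

We run the same walk for the subgroup of prime order, and then count the images of the resulting path under the full group.

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
Let $q$ be a power of the prime $p$, and let $\Phi$ be a $C_q^{k-1}$-invariant formula for $\Word_{C_q,k}$. Take $G = C_p \le C_q \le S_q$. This group moves the point $1$, so $\Phi$ is nonconstant on $G^k$ and $(\Phi,P,\emptyset)$ is live. The walk of Section \ref{sec:main} gives a sequence $\gamma = (\Phi_0,\dots,\Phi_e)$ and an integer $\sigma \ge \log_2 k$. If $\Phi$ has depth at most $d+1$, then also $\sigma \ge d(k^{1/d}-1)$. It suffices to prove $\size(\Phi) \ge q^\sigma$.

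Because $P$ is abelian, $H_j$ is the stabilizer of $\Phi_j$ in $H_{j-1}$. So $H_e$, which has order $p^{k-1-\sigma}$, is the stabilizer of $\gamma$ in $P = C_p^{k-1}$. Let $K$ be the stabilizer of $\gamma$ in $C_q^{k-1}$, and write $K$ as a direct product of $r$ nontrivial cyclic groups, each of order dividing $q$. Then $K$ has exactly $p^r$ elements of order dividing $p$. These elements form the group $K \cap P = H_e$, so $r = k-1-\sigma$. Thus $|K| \le q^{k-1-\sigma}$, and $\gamma$ has at least $q^\sigma$ images under $C_q^{k-1}$.

Each image begins with $\Phi$, and each later term is a child of the one before. So each image lists the subformulas along a path from the root of $\Phi$ to a node at distance $e$. Distinct images lead to distinct nodes, since a node determines its path from the root. The subtrees at these nodes are disjoint, and each has size $\size(\Phi_e) \ge 1$.
\end{proof}

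\section{Future directions}

At each gate the walk keeps only one orbit of children, whereas the upper bound pays for all $k$ coordinates.

\begin{question}
In Theorem \ref{thm:main}, is $\mathcal L^{G^{k-1}}_{\TC_{d+1}}(\Word_{G,k})$ exactly $kn^{d(k^{1/d}-1)}$ for every simple $G$, whenever $k^{1/d}$ is an integer?
\end{question}

The inequality $|G| \ge n^2$ enters at one place, the second case of Lemma \ref{lem:index}. Without it, the same proof gives Theorem \ref{thm:main} for nonabelian $G$ with $\min(n,\sqrt{|G|})$ as the base of the exponent.

\begin{question}
Can the base $n$ be obtained for all simple groups without the classification?
\end{question}

\end{document}
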